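\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iW}{\widehat{\mathcal{W}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of the prediction error bound for the $\sqrt{\text{LASSO}}$]{A short proof of the out-of-sample prediction error bound for the $\sqrt{\text{LASSO}}$ and related estimators}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

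\begin{abstract}
Montiel Olea, Rush, Velez and Wiesel showed that, for an explicit regularization parameter, the objective function of the $\sqrt{\text{LASSO}}$ and related estimators controls the out-of-sample prediction error of all linear predictors at once. Their proof rests on a concentration inequality for the max-sliced Wasserstein distance.

We give a short, self-contained proof that needs no such inequality, and no chaining or Vapnik--Chervonenkis theory. It uses one lower deviation bound for the empirical moments of a finite-dimensional family of functions. The proof covers both the heavy-tailed and the compactly supported form of their theorem. It also gives smaller constants, removes a logarithmic factor, and requires only $2r$ moments for the $L^r$ loss.
\end{abstract}

\maketitle

\section{Introduction}

A regularized estimator gives up some accuracy on the training sample in the hope of doing better on new data. For linear prediction of an outcome $Y$ from covariates $\bX\in\R^d$, this hope can be turned into an inequality. Fix $r\ge1$ and write
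\[
R_\Q(\bb):=\E_\Q\big[|Y-\bX^\top\bb|^r\big]^{1/r}
\]
for the prediction error of $\bb\in\R^d$ under a distribution $\Q$. Let $\P_n$ be the empirical distribution of $n$ i.i.d.\ draws from $\P$. The estimators of interest minimize $R_{\P_n}(\bb)+\delta\rho(\bb)$ for a penalty $\rho$. Taking $r=2$ and $\rho=\|\cdot\|_1$ gives the $\sqrt{\text{LASSO}}$ \cite{BCW}.

The main theorem of Montiel Olea, Rush, Velez and Wiesel \cite[Theorem 6]{MRVW} provides explicit values $\delta_{n,r}$ such that, with high probability,
\begin{equation}\label{eq:goal}
R_\Q(\bb)\le R_{\P_n}(\bb)+(\delta_{n,r}+\epsilon)\big(\sigma+\rho(\bb)\big)\qquad\forall\,\bb\in\R^d.
\end{equation}
Here $\sigma\ge1$ is a hyperparameter, and $\Q$ is any testing distribution within distance $\epsilon$ of $\P$ in the $\rho$-max-sliced Wasserstein metric \eqref{eq:W}. One value of $\delta_{n,r}$ applies when $\P$ has a finite moment of order $s>2r$, and another when $\P$ has compact support.

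The proof in \cite{MRVW} shows that $\P_n$ is close to $\P$ in this metric. To do so, it bounds one-dimensional Wasserstein distances by weighted integrals of distribution functions. The central part of these integrals is handled by chaining over half-spaces. The tails are handled by ratio-type Vapnik--Chervonenkis (VC) inequalities and a bound on an empirical moment. A distributionally robust optimization (DRO) identity then converts the result into \eqref{eq:goal}.

This establishes more than \eqref{eq:goal} requires. The inequality involves only one moment of each projection of the data, and it asks only that the empirical moment not be too \emph{small}. Since the loss is nonnegative, a very large observation cannot push the empirical moment down. Our proof is built on these two facts.

\subsection{Main Contributions}

\subsubsection{A one-sided deviation inequality}
Theorem \ref{thm:dev} bounds $\E_\P[|g|^r]-\E_{\P_n}[|g|^r]$ uniformly over the functions $g$ in a finite-dimensional space that are dominated by a given envelope. It is the only probabilistic estimate in the paper, and its proof takes about a page.

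\subsubsection{The bound on the prediction error}
Applying Theorem \ref{thm:dev} to linear functions gives \eqref{eq:goal} in the general case. Applying it with exponent one to affine functions, followed by a short convexity lemma, gives the compactly supported case. Theorem \ref{thm:main} states both results, and Corollary \ref{cor:source} deduces \cite[Theorem 6]{MRVW} with its original constants. All steps are proved here, using only standard facts about convex functions and conditional expectations.

\subsection{Related Literature}

The concentration argument of \cite{MRVW} is developed further in \cite{HRW}, again through ratio bounds. The generalization bounds in \cite[Theorem 1]{WLM} and \cite{ZMW} use radii of the same form as \cite{MRVW}, including the logarithmic factor. Boedihardjo \cite{Boe} obtains dimension-free bounds on the expected max-sliced $1$-Wasserstein distance from Talagrand's majorizing measure theorem, with unspecified universal constants.

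It is known that a generalization bound need not come from a ball that contains $\P$; see \cite{SKE,CP,Gao,WLM}. The works closest to ours in method are \cite[Theorem 4.3.3]{CP}, which uses Rademacher complexity for the absolute loss and bounded data, and \cite{Gao}, which treats general losses under transportation-information inequalities. Neither assumption holds for the heavy-tailed distributions allowed in \eqref{eq:goal}.

Our tools are classical. Symmetrization and contraction are treated in \cite{LT}, and we reproduce the coordinatewise proof of contraction as in \cite{MZ}. The concentration step is Maurer's argument for sums of nonnegative variables \cite{Mau}, applied to a Doob martingale. Marchina \cite{Mar} also uses a martingale decomposition to obtain exponential bounds for suprema with one heavy tail. Lemma \ref{lem:convex} is a dual form of the interpolation between Wasserstein distances of orders $1$ and $r$ used in \cite{MRVW,Boe}. The infimal convolution in its proof is a standard device of transport duality; see \cite{GRST} for the setting of convex test functions. What we add is the observation that these tools suffice for \eqref{eq:goal} at full strength.

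\subsection{Outline}
Section \ref{sec:dev} states the deviation inequality and Section \ref{sec:main} the bound on the prediction error. Section \ref{sec:delta} compares our regularization parameters with those of \cite{MRVW}. Appendix \ref{app:proofs} contains the proofs, and Appendix \ref{app:aux} the convexity lemma.

\subsection{Notation}

\emph{Data.} We write $\bZ=(\bX,Y)\in\R^{d+1}$, and $\bZ_1,\dots,\bZ_n$ for the sample. We fix $r\ge 1$, $\sigma\ge1$ and $\alpha\in(0,1)$, and set $\ell:=\log(1/\alpha)$.

\emph{Norms and penalties.} Let $\|\cdot\|$ be any norm on $\R^{d+1}$, with dual norm $\|\cdot\|_*$. As in \cite{MRVW}, the penalty $\rho:\R^d\to[0,\infty)$ satisfies $c_d\|(\bb,-1)\|\le 1+\rho(\bb)$ for all $\bb$ and some $c_d>0$. With $c_{\rho,d}:=\max\{1/c_d,1\}$, it follows that
\begin{equation}\label{eq:rho}
\|(\bb,-1)\|\le c_{\rho,d}\big(\sigma+\rho(\bb)\big)\qquad\forall\,\bb\in\R^d.
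\end{equation}

\emph{Couplings.} Let $\Pi(\P,\Q)$ be the set of joint laws of $(\bX,Y)\sim\P$ and $(\widetilde{\bX},\widetilde Y)\sim\Q$. The $\rho$-max-sliced Wasserstein metric of \cite{MRVW} is
\begin{equation}\label{eq:W}
\iW_r(\P,\Q):=\sup_{\bb\in\R^d}\ \inf_{\pi\in\Pi(\P,\Q)}
\frac{\E_\pi\big[|(Y-\bX^\top\bb)-(\widetilde Y-\widetilde{\bX}^\top\bb)|^r\big]^{1/r}}{\sigma+\rho(\bb)}.
\end{equation}

\section{A one-sided deviation inequality}\label{sec:dev}

Let $K\subseteq\R^{d+1}$ be a Borel set with $\P(K)=1$.

\begin{thm}\label{thm:dev}
Let $\mathcal V$ be a vector space of measurable functions $K\to\R$ of dimension at most $k$. Let $M:K\to[0,\infty)$ be measurable with $v:=\E_\P[M^{2r}]<\infty$, and put $\G:=\{g\in\mathcal V:|g|\le M\text{ on }K\}$. With probability at least $1-\alpha$,
\[
\E_\P\big[|g|^r\big]\le\E_{\P_n}\big[|g|^r\big]+\big(2r\sqrt k+\sqrt{2\ell}\,\big)\sqrt{\frac vn}\qquad\forall\,g\in\G.
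\]
\end{thm}

The two terms in the bound come from the two steps of the proof in Section \ref{pf:dev}.
\begin{itemize}
\item[\textbf{Step 1.}] After symmetrization, the power $|\cdot|^r$ can be replaced by a linear function. The expected supremum is then controlled by the length of a random sign vector projected onto a subspace of dimension at most $k$.
\item[\textbf{Step 2.}] Including an observation $\bZ_i$ in the empirical sum can only lower the supremum, and by at most $M(\bZ_i)^r/n$. This gives a sub-Gaussian upper tail even when $M$ is heavy-tailed.
\end{itemize}

\section{Finite sample guarantees for the prediction error}\label{sec:main}

\begin{thm}\label{thm:main}
Define $\eta$ in either of the following ways.
\begin{enumerate}
\item[(i)] \emph{The general case.} If $v:=\E_\P[\|\bZ\|_*^{2r}]<\infty$, let
\[
\eta:=\big(2r\sqrt{d+1}+\sqrt{2\ell}\,\big)\sqrt{v/n}.
\]
\item[(ii)] \emph{The compactly supported case.} If the support of $\P$ is compact, with diameter $D$ in the norm $\|\cdot\|_*$, let
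\[
\eta:=\big(2\sqrt{d+2}+\sqrt{2\ell}\,\big)D^r/\sqrt n.
\]
\end{enumerate}
Then, with probability at least $1-\alpha$, for all $\bb\in\R^d$ and all distributions $\Q$,
\[
R_\Q(\bb)\le R_{\P_n}(\bb)+\Big(c_{\rho,d}\,\eta^{1/r}+\iW_r(\P,\Q)\Big)\big(\sigma+\rho(\bb)\big).
\]
\end{thm}

Case (ii) does not follow from case (i). Its bound does not depend on the distance of the support from the origin, and it has no factor $r$ in front of $\sqrt{d+2}$. Both features come from Lemma \ref{lem:convex}.

\begin{rem}
Theorem \ref{thm:main} does not assert that $\iW_r(\P_n,\P)$ is small. The estimates for that distance in \cite[Theorems 2--5]{MRVW} are of independent interest, and we neither use nor reprove them. We also do not use the DRO identity \cite[Theorem 1]{MRVW}, so $\rho$ need not be convex or satisfy the subgradient condition imposed there.
\end{rem}

\section{The recommended regularization parameter $\delta_{n,r}$}\label{sec:delta}

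We now recall the two choices of $\delta_{n,r}$ in \cite{MRVW}. If $\Gamma:=\E_\P[\|\bZ\|_*^s]<\infty$ for some $s>2r$, the choice is
\begin{equation}\label{eq:delta1}
\delta_{n,r}=c_{\rho,d}\bigg[\frac{C\log(2n+1)^{r/s}}{\sqrt n}\bigg]^{1/r},
\end{equation}
where
\[
C=2^rr\bigg(180\sqrt{d+2}+\sqrt{2\ell}+\sqrt{\frac\Gamma\alpha}\,\frac{8}{s/2-r}\sqrt{\log(8/\alpha)+d+2}\bigg).
\]
If $\P$ has compact support with diameter $D$, the choice is
\begin{equation}\label{eq:delta2}
\delta_{n,r}=c_{\rho,d}\bigg[\frac{\big(180\sqrt{d+2}+\sqrt{2\ell}\,\big)D^r}{\sqrt n}\bigg]^{1/r}.
\end{equation}

\begin{corollary}[{\cite[Theorem 6]{MRVW}}]\label{cor:source}
Let $\delta_{n,r}$ be given by \eqref{eq:delta1} or \eqref{eq:delta2}, under the corresponding assumption on $\P$. For every $\epsilon\ge0$ and every $\Q$ with $\iW_r(\P,\Q)\le\epsilon$, inequality \eqref{eq:goal} holds with probability at least $1-\alpha$, and in particular with probability greater than $1-3\alpha$.
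\end{corollary}

The proof checks that $c_{\rho,d}\,\eta^{1/r}\le\delta_{n,r}$. Compared with \eqref{eq:delta1}, Theorem \ref{thm:main}(i) dispenses with the factors $2^r$, $\log(2n+1)^{r/s}$ and $\alpha^{-1/2}$, and it allows the endpoint $s=2r$. Compared with \eqref{eq:delta2}, Theorem \ref{thm:main}(ii) replaces $180$ by $2$.

\appendix

\section{Proof of Results in the Main Text}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:dev}}\label{pf:dev}

Write $M_i:=M(\bZ_i)$ and
\[
S:=\sup_{g\in\G}\Big\{n\,\E_\P\big[|g|^r\big]-\sum_{j=1}^n|g(\bZ_j)|^r\Big\}.
\]
We must show that $S\le(2r\sqrt k+\sqrt{2\ell})\sqrt{nv}$ with probability at least $1-\alpha$. If $v=0$, then $S=0$ almost surely, so assume $v>0$. As $\mathcal V$ is finite-dimensional, $\G$ has a countable subset that is dense for pointwise convergence. By dominated convergence, the suprema below can be restricted to this subset. They are therefore measurable, and they are integrable because $|g|\le M$.

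\medskip
\noindent\textbf{Step 1: $\E[S]\le2r\sqrt{knv}$.}
Let $(\bZ_i')$ be an independent copy of the sample, and let $\be=(\varepsilon_1,\dots,\varepsilon_n)$ be independent uniform signs, independent of both samples. Jensen's inequality and the exchangeability of $\bZ_i$ and $\bZ_i'$ give
\begin{equation}\label{eq:sym}
\E[S]\le\E\sup_{g\in\G}\sum_{i=1}^n\varepsilon_i\big(|g(\bZ_i')|^r-|g(\bZ_i)|^r\big)
\le2\,\E\sup_{g\in\G}\sum_{i=1}^n\varepsilon_i|g(\bZ_i)|^r.
\end{equation}

Suppose $F,p,q$ are bounded functions on $\G$ with $|p(g)-p(g')|\le|q(g)-q(g')|$ for all $g,g'$. For a single uniform sign $\varepsilon$,
\begin{align*}
2\,\E\sup_g\{F(g)+\varepsilon p(g)\}
&=\sup_{g,g'}\{F(g)+F(g')+p(g)-p(g')\}\\
&\le\sup_{g,g'}\{F(g)+F(g')+|q(g)-q(g')|\}
=2\,\E\sup_g\{F(g)+\varepsilon q(g)\}.
\end{align*}
The last equality holds because exchanging $g$ and $g'$ removes the absolute value. Now fix the sample and put $w_i(g):=M_i^{r-1}g(\bZ_i)$. The function $|\cdot|^r$ is $rM_i^{r-1}$-Lipschitz on $[-M_i,M_i]$. Hence we may apply the last display for $i=1,\dots,n$ in turn, with $p(g)=|g(\bZ_i)|^r$, $q(g)=rw_i(g)$, and the other signs held fixed. This yields
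\[
\E_{\be}\sup_{g\in\G}\sum_{i=1}^n\varepsilon_i|g(\bZ_i)|^r\le r\,\E_{\be}\sup_{g\in\G}\be^\top\mathbf w(g),
\qquad \mathbf w(g):=(w_1(g),\dots,w_n(g))^\top.
\]

Since $\mathbf w$ is linear on $\mathcal V$, its range is a subspace of $\R^n$ of dimension at most $k$. Let $T$ be the orthogonal projection onto that subspace. For $g\in\G$,
\[
\be^\top\mathbf w(g)=(T\be)^\top\mathbf w(g)\le\|T\be\|_2\Big(\sum_{i=1}^nM_i^{2r}\Big)^{1/2},
\qquad\text{and}\qquad \E_{\be}\|T\be\|_2^2=\operatorname{tr}T\le k.
\]
By \eqref{eq:sym} and the Cauchy--Schwarz inequality, $\E[S]\le2r\sqrt{knv}$.

\medskip
\noindent\textbf{Step 2: $S\le\E[S]+\sqrt{2\ell nv}$ with probability at least $1-\alpha$.}
Define $S_i$ like $S$, but with the term $|g(\bZ_i)|^r$ left out of the sum. Then $0\le S_i-S\le M_i^r$, and $S_i$ does not depend on $\bZ_i$. Let $\E_i$ denote conditional expectation given $\bZ_1,\dots,\bZ_i$, and put $U_i:=\E_i[S_i-S]$. Then $0\le U_i\le M_i^r$, so $\E_{i-1}[U_i^2]\le v$. Since $\E_i[S_i]=\E_{i-1}[S_i]$,
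\[
\Delta_i:=\E_i[S]-\E_{i-1}[S]=\E_{i-1}[U_i]-U_i.
\]
For $\theta>0$, the inequalities $e^{-x}\le1-x+x^2/2$ (for $x\ge0$) and $1+x\le e^x$ give
\[
\E_{i-1}\big[e^{\theta\Delta_i}\big]
\le e^{\theta\E_{i-1}[U_i]}\Big(1-\theta\,\E_{i-1}[U_i]+\frac{\theta^2v}{2}\Big)\le e^{\theta^2v/2}.
\]
As $S-\E[S]=\sum_i\Delta_i$, successive conditioning shows that $\E[e^{\theta(S-\E[S])}]\le e^{n\theta^2v/2}$. By Markov's inequality with $\theta=\sqrt{2\ell/(nv)}$, the event $S-\E[S]>\sqrt{2\ell nv}$ has probability at most $e^{-\ell}=\alpha$. Together with Step 1, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Step 1: From $\P_n$ to $\P$.} We claim that, with probability at least $1-\alpha$,
\begin{equation}\label{eq:proj}
\E_\P\big[|\bg^\top\bZ|^r\big]^{1/r}\le\E_{\P_n}\big[|\bg^\top\bZ|^r\big]^{1/r}+\eta^{1/r}
\qquad\text{whenever }\|\bg\|\le1.
\end{equation}

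In case (i), apply Theorem \ref{thm:dev} to the linear functions on $\R^{d+1}$, with $k=d+1$ and $M(\bz)=\|\bz\|_*$. The class $\G$ contains $\bz\mapsto\bg^\top\bz$ whenever $\|\bg\|\le1$. Since $(a+b)^{1/r}\le a^{1/r}+b^{1/r}$ for $a,b\ge0$, we obtain \eqref{eq:proj}.

In case (ii), we may assume $D>0$, since otherwise $\P_n=\P$. Let $K$ be the support of $\P$, which almost surely contains the sample. Apply Theorem \ref{thm:dev} with exponent $1$ to the affine functions on $K$, with $k=d+2$ and $M\equiv D$. For $\|\bg\|\le1$, the values of $\bg^\top\bz$ on $K$ lie in a compact interval $I_{\bg}$ of length at most $D$. Thus $\G$ contains $\bz\mapsto\bg^\top\bz-t$ for every $t\in I_{\bg}$. With probability at least $1-\alpha$, for all such $\bg$ and $t$,
\[
\E_\P|\bg^\top\bZ-t|\le\E_{\P_n}|\bg^\top\bZ-t|+H,
\qquad H:=\big(2\sqrt{d+2}+\sqrt{2\ell}\,\big)D/\sqrt n.
\]
Since $D^{r-1}H=\eta$, Lemma \ref{lem:convex} gives \eqref{eq:proj}.

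\medskip
\noindent\textbf{Step 2: From $\P$ to $\Q$.} Take $\bg=(\bb,-1)/\|(\bb,-1)\|$ in \eqref{eq:proj} and multiply by $\|(\bb,-1)\|$. By \eqref{eq:rho},
\[
R_\P(\bb)\le R_{\P_n}(\bb)+c_{\rho,d}\,\eta^{1/r}\big(\sigma+\rho(\bb)\big).
\]
For every $\pi\in\Pi(\P,\Q)$, Minkowski's inequality bounds $R_\Q(\bb)$ by $R_\P(\bb)$ plus the numerator in \eqref{eq:W}. Taking the infimum over $\pi$ gives, as already noted in \cite{MRVW},
\[
R_\Q(\bb)\le R_\P(\bb)+\iW_r(\P,\Q)\big(\sigma+\rho(\bb)\big).
\]
The last two displays prove the theorem. \qed

\subsection{Proof of Corollary \ref{cor:source}}

By Theorem \ref{thm:main}, it is enough to show that $c_{\rho,d}\,\eta^{1/r}\le\delta_{n,r}$. This is immediate for \eqref{eq:delta2}. For \eqref{eq:delta1}, put $A:=2r\sqrt{d+1}+\sqrt{2\ell}$. Since $\log(2n+1)>1$, it suffices to prove $A\sqrt v\le C$. Jensen's inequality, followed by the bound $x^a\le1+ax$ with $x=\sqrt\Gamma$ and $a=2r/s<1$, gives
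\[
\sqrt v\le\Gamma^{r/s}\le1+\frac{2r}{s}\sqrt\Gamma\le1+\frac{r}{s/2-r}\sqrt{\frac\Gamma\alpha}.
\]
Clearly $A\le2^rr(180\sqrt{d+2}+\sqrt{2\ell})$. By the Cauchy--Schwarz inequality, we also have
\[
A\le3r\sqrt{\ell+d+1}\le8\cdot2^r\sqrt{\log(8/\alpha)+d+2}.
\]
Multiply the bound on $\sqrt v$ by $A$, using the first estimate of $A$ for the first summand and the second estimate for the second. The result is $A\sqrt v\le C$. \qed

\section{Auxiliary Results}\label{app:aux}

The following lemma is deterministic and is needed only in the compactly supported case.

\begin{lemma}\label{lem:convex}
Let $D,H>0$, and let $U,V$ be random variables with values in a compact interval $I$ of length at most $D$. If $\E|U-t|\le\E|V-t|+H$ for all $t\in I$, then
\[
\E\big[|U|^r\big]^{1/r}\le\E\big[|V|^r\big]^{1/r}+\big(D^{r-1}H\big)^{1/r}.
\]
\end{lemma}

\begin{proof}
Write $I=[a,a']$. Fix $b>\E[|V|^r]^{1/r}$, and put $\tau:=(D^{r-1}H)^{1/r}$ and $\lambda:=(D/\tau)^{r-1}$, so that $\lambda H=\tau$. Define
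\[
h(u):=\min_{w\in I}\Big\{\frac{|w|^r}{b^{r-1}}+\lambda|u-w|\Big\},\qquad u\in I.
\]
For $u,w\in I$, convexity of $|\cdot|^r$ and the bound $|u-w|\le D$ give
\[
(b+\tau)\Big|\frac{u}{b+\tau}\Big|^r\le b\,\Big|\frac wb\Big|^r+\tau\Big|\frac{u-w}{\tau}\Big|^r\le\frac{|w|^r}{b^{r-1}}+\lambda|u-w|.
\]
Minimizing over $w$ gives the first inequality below, and choosing $w=u$ in the definition of $h$ gives the second:
\begin{equation}\label{eq:sandwich}
\frac{|u|^r}{(b+\tau)^{r-1}}\le h(u)\le\frac{|u|^r}{b^{r-1}}.
\end{equation}

The function $h$ is convex, being a partial minimum of a jointly convex function, and it is $\lambda$-Lipschitz. Its right derivative $h'_+$ is thus nondecreasing and right-continuous on $[a,a')$, with values in $[-\lambda,\lambda]$. So there is a probability measure $\nu$ on $I$ with $\nu([a,u])=(1+h'_+(u)/\lambda)/2$ for $a\le u<a'$. Then
\[
h(u)=\text{const}+\lambda\int_I|u-t|\,\nu(dt),
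\]
because both sides are Lipschitz and have the same right derivative. Integrating the hypothesis against $\nu$ shows that $\E[h(U)]\le\E[h(V)]+\lambda H$. By \eqref{eq:sandwich},
\[
\frac{\E[|U|^r]}{(b+\tau)^{r-1}}\le\frac{\E[|V|^r]}{b^{r-1}}+\tau\le b+\tau.
\]
Hence $\E[|U|^r]^{1/r}\le b+\tau$, and we let $b$ decrease to $\E[|V|^r]^{1/r}$.
\end{proof}

\end{document}
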